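\documentclass[reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\OB}{\mathbf{O}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PSL}{\mathrm{L}}
\newcommand{\PSU}{\mathrm{U}}
\newcommand{\PSp}{\mathrm{S}}
\newcommand{\PSO}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{{}^2\mathrm{G}_2}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
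\numberwithin{equation}{section}

\begin{document}
\title{Powers of conjugacy classes and rational classes in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a conjugacy class of a finite group $G$ and let $n\ge 2$. We prove that if the elements of $K^n$ generate conjugate cyclic subgroups, then $\la K\ra$ is solvable. This extends a theorem of Guralnick and Navarro. As an application, we prove the conjecture of Beltr\'an, Camina, Felipe and Melchor that $\la K\ra$ is solvable whenever $K^n=D\cup D^{-1}$ for a conjugacy class $D$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, let $K$ be a conjugacy class of $G$ and let $n\ge2$. The set $K^n$ of all products of $n$ elements of $K$ is a union of conjugacy classes. Several theorems say that this union can be very small only if the normal subgroup $\la K\ra$ is solvable. We begin by recalling them.

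Guralnick and Navarro \cite{GN} proved that $\la K\ra$ is solvable if $K^2$ is a single class. Beltr\'an, Camina, Felipe and Melchor \cite{BCFM} extended this to all $n$, and they conjectured that the conclusion still holds when $K^n=D\cup D^{-1}$ for a class $D$ (see also the survey \cite{BFM}). They verified their conjecture when $|D|=|K|/2$ and when $K^2=K\cup K^{-1}$. Beltr\'an and Felipe \cite{BF} settled the case $K^n=K\cup K^{-1}$, and Camina \cite{Camina} obtained further cases from results on sets of small growth. To our knowledge, the general case has remained open.

Recall that the \emph{rational class} of $y\in G$ is the set of all $g\in G$ such that $\la g\ra$ is conjugate to $\la y\ra$. Thus $D\cup D^{-1}$ lies in a rational class, but a rational class may contain arbitrarily many conjugacy classes. Parker and Saunders \cite{PS} proved that a normal subset $X$ of elements of odd order generates a solvable subgroup if every element of $X^2$ is in the rational class of an element of $X$. Our main result has no restriction on $n$, on the order of the elements, or on the number of classes in $K^n$.

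\begin{thm}\label{th:main}
Let $N$ be a normal subgroup of a finite group $G$, let $x\in G$ and let $n\ge2$. If $(x^N)^n$ is contained in a rational class of $G$, then $[N,x]$ is solvable. In particular, if $K$ is a conjugacy class of $G$ and $K^n$ is contained in a rational class, then $\la K\ra$ is solvable.
\end{thm}

For a single conjugacy class, the theorem of Parker and Saunders is the case of Theorem \ref{th:main} in which $n=2$ and $x$ has odd order. We deduce Theorem \ref{th:main} from the following statement, whose proof uses the classification of finite simple groups.

\begin{thm}\label{th:simple}
Let $S$ be a finite nonabelian simple group, let $1\neq x\in\Aut(S)$ and let $n\ge2$. Then $(x^S)^n$ contains two elements that generate nonconjugate subgroups of $\Aut(S)$.
\end{thm}

Our starting point is the method by which Tong-Viet \cite{TV} settled the companion conjecture on $K^{-1}K$. He evaluates a product of class sums at a character of defect zero, extended to the almost simple group, and obtains a contradiction from integrality. The Steinberg character was used in a related way in \cite{GMT}. Here a new difficulty arises: a character of defect zero that vanishes on $K$ and on $K^n$ gives no information. We therefore apply the method to the Steinberg characters of the $x$-invariant residues of the building of $S$. Whether an element fixes a chamber depends only on its rational class, and it can be tested in any residue that the element stabilizes. We also adapt an argument of Gow \cite{Gow} to cosets.

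\begin{rem}
The hypothesis of Theorem \ref{th:main} cannot be weakened in either of two natural ways.
\begin{enumerate}
\item[(i)] It is not enough that all elements of $K^n$ have the same order. Take $G=\Alt_5\times\la z\ra$, where $z$ has order $30n$, and $K=(s,z)^G$ with $s\ne1$.
\item[(ii)] It is not enough that $K^n$ lies in the union of two classes of the same size. The set $\mathrm{M}_{10}\setminus\Alt_6$ is the union of two classes of $\Aut(\Alt_6)$ of size $180$, and it contains the cube of each of them.
\end{enumerate}
\end{rem}

We turn to applications. The first is the conjecture discussed above.

\begin{thm}\label{th:conj}
Let $K$ and $D$ be conjugacy classes of a finite group. If $K^n=D\cup D^{-1}$ for some $n\ge2$, then $\la K\ra$ is solvable.
\end{thm}

The second was proved in \cite{GN} for a coset lying in one conjugacy class, and in \cite{BF} for a coset of the form $K\cup K^{-1}$.

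\begin{thm}\label{th:coset}
Let $N$ be a normal subgroup of a finite group $G$. If some coset of $N$ is contained in a rational class of $G$, then $N$ is solvable.
\end{thm}

Section \ref{sec2} contains the lemmas that we need on class sums and on groups of Lie type. Theorems \ref{th:simple} and \ref{th:main} are proved in Section \ref{sec3}, and the two applications in Section \ref{sec4}.

\medskip

We refer to \cite{Isaacs} for character theory, to \cite{AB} for buildings and to \cite[Chapter 2]{GLS} for the structure and automorphisms of groups of Lie type. Simple groups are mostly named as in \cite{ATLAS}. A \emph{derangement} is a permutation without fixed points. Throughout, $n\ge2$ is a fixed integer.

\section{Preliminaries}\label{sec2}

Suppose that $N\unlhd M=N\la x\ra$, and put $K=x^N$, which is a conjugacy class of $M$. For a class function $\psi$ of $M$, let
\[
\E(\psi)=|K|^{-n}\sum_{x_1,\dots,x_n\in K}\psi(x_1\cdots x_n)
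\]
be the \emph{mean} of $\psi$. Since $M/N$ is cyclic, each $x$-invariant member of $\Irr(N)$ extends to $M$. Let $\I$ consist of one extension of each, with $1_M\in\I$. The characters in $\I$ are orthonormal on each coset of $N$, and
\begin{equation}\label{eq:orth}
\sum_{\chi\in\I}|\chi(x)|^2=|\CB_N(x)|.
\end{equation}

\begin{lem}\label{lem:mean}
With this notation, put $c=|\CB_N(x)|$.
\begin{enumerate}
\item[(a)] If $\chi\in\Irr(M)$, then $\E(\chi)=\chi(x)^n/\chi(1)^{n-1}$. This is zero if $\chi_N$ is reducible.
\item[(b)] An element $y\in x^nN$ lies in $K^n$ if and only if $\sum_{\chi\in\I}\chi(x)^n\overline{\chi(y)}/\chi(1)^{n-1}\ne0$.
\item[(c)] If $\psi$ is a character of $M$ with $[\psi_N,1_N]=0$ and $[\psi_N,\theta]\le\mu\theta(1)$ for all $\theta\in\Irr(N)$, then $|\E(\psi)|\le\mu(c-1)$.
\item[(d)] If $|\chi(x)|\le\rho\chi(1)$ for all $1_M\ne\chi\in\I$, then $|K^n|\ge|N|/(1+\rho^2(c-1))$.
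\end{enumerate}
\end{lem}

\begin{proof}
The class sum of $K$ acts as the scalar $|K|\chi(x)/\chi(1)$ in a representation affording $\chi$. If $\chi_N$ is reducible, then $\chi$ is induced from a proper subgroup containing $N$, so $\chi(x)=0$. This proves (a). By Fourier inversion, the sum in (b) equals $|N|P(y)$, where $P(y)$ is the probability that $x_1\cdots x_n=y$. Part (c) follows from (a), \eqref{eq:orth} and the inequality $|\chi(x)|^n/\chi(1)^{n-1}\le|\chi(x)|^2/\chi(1)$. Finally, the Cauchy--Schwarz inequality gives
\[
\frac{|N|}{|K^n|}\le|N|\sum_yP(y)^2=\sum_{\chi\in\I}\frac{|\chi(x)|^{2n}}{\chi(1)^{2n-2}}\le1+\rho^2(c-1).\qedhere
\]
\end{proof}

Suppose that an automorphism $g$ permutes the factors of a direct product, and that the factor $T$ lies in an orbit of length $j$. The \emph{cycle product} of $g$ at $T$ is the automorphism of $T$ induced by $g^j$.

\begin{lem}\label{lem:moved}
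Let $N=T_1\times\dots\times T_\ell$, where $\ell\ge2$ and $T=T_1$ is nontrivial with $\ZB(T)=1$. Let $x\in\Aut(N)$ permute the factors cyclically, with cycle product $a$ at $T$. Let $Y$ be the set of cycle products at $T$ of the elements of $(x^N)^n$.
\begin{enumerate}
\item[(a)] If $\gcd(\ell,n)>1$, then $Y$ contains a coset of $T$ in $\Aut(T)$.
\item[(b)] If $\gcd(\ell,n)=1$, then $a^n[s,t]\in Y$ for all $s,t\in T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $g\in T$ we have $x^gx^{n-1}=g^{-1}(xgx^{-1})x^n$. The factor containing $xgx^{-1}$ is not in the $x^n$-orbit of $T$. So the cycle product at $T$ is $g^{-1}$ times that of $x^n$.

(b) We may work in $T\la a\ra\wr\mathrm{C}_\ell$. The $x$-invariant irreducible characters of $N$ are the characters $\theta\times\dots\times\theta$ with $\theta\in\Irr(T)$ invariant under $a$. An extension $\hat\theta$ of $\theta$ to $T\la a\ra$ gives, by tensor induction, an extension of $\theta\times\dots\times\theta$. Its value is $\hat\theta(b)$ at any element that permutes the factors transitively with cycle product $b$. By Lemma \ref{lem:mean}(b), an element $b\in a^nT$ lies in $Y$ if
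\[
\sum_\theta\frac{\hat\theta(a)^n\overline{\hat\theta(b)}}{\theta(1)^{n-1+2h}}\ne0,\qquad\text{where } h=\frac{(\ell-1)(n-1)}{2}.
\]
Here $h$ is a positive integer. The average of the commutators $[s,t]$ over $s,t\in T$ acts as the scalar $\theta(1)^{-2}$ in a representation affording $\hat\theta$. Hence the displayed sum is $|T|$ times the probability that $b$ is the product of $n$ random elements of $a^T$ and $h$ random commutators of $T$. For $b=a^n[s,t]$ this probability is positive.
\end{proof}

\begin{lem}\label{lem:walk}
Let $B$ be a group of permutations of a finite set $\Lambda$ with a regular normal subgroup $U$, and let $x\in\Sym(\Lambda)$. Suppose that $\beta^x=\beta^z$ for some $\beta\in\Lambda$ and $z\in\ZB(U)$, and that $1\in(z^B)^n$. Then some element of $(x^B)^n$ fixes $\beta$.
\end{lem}

\begin{proof}
Write $1=z_1\cdots z_n$ with $z_i=z^{t_i}$ and $t_i\in B_\beta$. If $v=z_1\cdots z_{i-1}$, then $x^{t_iv}$ maps $\beta^v$ to $\beta^{vz_i}$. The product of these $n$ conjugates fixes $\beta$.
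\end{proof}

To check the last hypothesis we shall use the fact that, in a field with more than two elements, $0$ is a sum of $n$ nonzero elements.

Next let $L=T_1\times\dots\times T_\ell$, where each $T_i$ has the form $\OB^{p'}(\mathbf{G}^F)$ for a simple algebraic group $\mathbf{G}$ of adjoint type in characteristic $p$ and a Steinberg endomorphism $F$. Solvable factors are allowed. Let $\Delta$ be the building of $L$, whose chambers correspond to the Sylow $p$-subgroups. By an \emph{automorphism} we mean an automorphism of $\Delta$ normalizing $L$; it need not preserve types. If $R$ is a residue with stabilizer $P$, then $\OB^{p'}(P)$ induces on $R$ a group of the same kind as $L$, with building $R$. Moreover $\OB_p(P)$ acts regularly on the residues opposite $R$. We count chambers and $\Delta$ itself as residues.

The Steinberg module is the space of rational-valued functions on chambers whose sum over each panel is zero. All automorphisms act on it, and we write $\St$, or $\St_\Delta$, for its character. We use the following standard facts.
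\begin{itemize}
\item The character $\St$ is irreducible on $L$, has degree $|L|_p$, and occurs once in the permutation character of $L$ on chambers.
\item Up to a sign character, the module is the only nonzero reduced homology group of $\Delta$. Restriction to the chambers opposite a given chamber maps it bijectively onto the space of all functions on these chambers (the Solomon--Tits theorem).
\item Every irreducible character of $T_i$ other than its Steinberg character lies in the principal $p$-block \cite[Theorem 6.18]{CE}.
\end{itemize}
The values of the extended Steinberg character were studied by Feit \cite{Feit}. We include a proof of what we need.

\begin{lem}\label{lem:St}
Let $g$ be an automorphism.
\begin{enumerate}
\item[(a)] If $g$ fixes a chamber $\alpha$, then $\St(g)$ is the number of fixed chambers opposite $\alpha$.
\item[(b)] If $g$ stabilizes no proper residue, then $\St(g)=\pm1$.
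\item[(c)] If $\St(g)\ne0$, then $\St(g)=\pm|\CB_L(g)|_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from the Solomon--Tits theorem and the Hopf trace formula. For (c), let $R$ be a minimal $g$-invariant residue, let $P$ be its stabilizer and let $Q=\OB_p(P)$. Restriction maps the Steinberg module of $\Delta$ to the direct sum of those of the residues $R'$ opposite $R$. This map is injective, because each chamber opposite a given chamber of $R$ lies in some $R'$. Comparing dimensions, we see that it is bijective.

If $R'$ is $g$-invariant, then the projection $R'\to R$ is an isomorphism commuting with $g$, so $\St_{R'}(g)=\St_R(g)=\pm1$. The number of such $R'$ is $0$ or $|\CB_Q(g)|$. Thus $\St(g)\ne0$ implies $|\St(g)|=|\CB_Q(g)|$. On the other hand, $|g^L|\St(g)/\St(1)$ is an integer, so $|\CB_L(g)|_p$ divides $\St(g)$.
\end{proof}

The second half of the next proof is Gow's argument \cite{Gow}, carried out in a coset.

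\begin{lem}\label{lem:Gow}
Let $x$ be an automorphism that permutes $T_1,\dots,T_\ell$ transitively, and suppose that $\St(x)=\pm1$. Then $(x^L)^n$ contains an element that fixes a chamber and an element that fixes no chamber.
\end{lem}

\begin{proof}
Choose $\I$ for $L\unlhd L\la x\ra$ so that $\St\in\I$, and let $v$ be a $p$-adic valuation on the algebraic numbers. If $\St\ne\chi\in\I$, then transitivity implies that $\chi_L$ lies in the principal $p$-block. In particular $v(\chi(1))<v(|L|)$.

Let $\pi$ be the permutation character on chambers. By Lemma \ref{lem:mean}(a), the contribution of $\St$ to $\E(\pi)$ has valuation $-(n-1)v(|L|)$, and every other contribution has larger valuation. Hence $\E(\pi)\ne0$, which gives the first element.

The coset $x^nL$ contains an element fixing two opposite chambers, and $\St$ is positive on this element. Since $\St$ has sum zero on the coset, there is $y\in x^nL$ with $\St(y)<0$. By Lemma \ref{lem:St}(a), $y$ fixes no chamber. So $y$ centralizes no Sylow $p$-subgroup of $L$, and $p$ divides $|y^L|$.

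Let $\widehat Y$ be the sum of the $L$-conjugates of $y^{-1}$. For $\chi\in\I$, it acts as the scalar $\omega_\chi=|y^L|\overline{\chi(y)}/\chi(1)$, which is an algebraic integer. By Lemma \ref{lem:St}(c), $v(\omega_{\St})=0$. Let $m$ be the order of $y$, so that $\widehat Y^m\in\ZB(\mathbb{Z}L)$. If $\chi\ne\St$, then $\chi_L$ lies in the principal block, so $v(\omega_\chi^m-|y^L|^m)>0$ and hence $v(\omega_\chi)>0$. In
\[
|y^L|\sum_{\chi\in\I}\frac{\chi(x)^n\overline{\chi(y)}}{\chi(1)^{n-1}}=\sum_{\chi\in\I}\frac{\chi(x)^n\omega_\chi}{\chi(1)^{n-2}},
\]
the term $\chi=\St$ therefore has strictly smaller valuation than all the others. By Lemma \ref{lem:mean}(b), $y\in(x^L)^n$.
\end{proof}

We also need a result for groups of rank one in the situation where $\St(x)=0$. See \cite{Suzuki,Ward} for the properties of the Suzuki and Ree groups used below.

\begin{lem}\label{lem:rank1}
Let $L$ be $\PSL_2(q)$ with $q\ge4$, $\PSU_3(q)$ with $q\ge3$, $\Sz(q)$ with $q\ge8$ or $\Ree(q)$ with $q\ge27$, in its natural doubly transitive action on $\Omega$. Let $x\in\Aut(L)$ have exactly one fixed point, and assume that $x\in L$ in the Ree case. Then $(x^L)^n$ contains a derangement.
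\end{lem}

\begin{proof}
The permutation character is $1+\St$ and $\St(x)=0$, so the mean number of fixed points is $1$. It therefore suffices to find an element of $(x^L)^n$ whose number of fixed points is not $1$. Let $\alpha$ be the point fixed by $x$, let $B=UH$ be its stabilizer in $L$, with $U=\OB_p(B)$ and $H$ a two-point stabilizer, and let $\Lambda=\Omega\setminus\{\alpha\}$.

Suppose that $L=\PSL_2(q)$ and $x\in\mathrm{PGL}_2(q)$. Then $x\in U$. As $|x^H|\ge2$, the set $(x^H)^{n-1}$ contains a nontrivial element of $U$. Lift it to a unipotent matrix and multiply by the conjugates of $x$ in the opposite root subgroup. The resulting traces are $2+b\lambda^2$, where $b\ne0$ is fixed and $\lambda\in\F_q^\times$ is arbitrary. One of these is different from $\pm2$, and the corresponding element has $0$ or $2$ fixed points.

Suppose that $L$ is a Suzuki or Ree group and $x\in L$. Here $H$ is cyclic of order $q-1$, and its elements of order greater than $2$ act fixed-point-freely on $U$. Let $\lambda$ be a nontrivial linear character of $B/U$ of odd order. Then $\chi=\lambda^L$ is irreducible, and $\chi(g)=1$ whenever $g$ has exactly one fixed point. Since $\E(\chi)=\chi(1)^{1-n}\ne1$, we are done.

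Suppose that $L=\PSU_3(q)$, and put $Z=\ZB(U)$ and $e=\gcd(3,q+1)$. The group $H$ has order $(q^2-1)/e$ and is transitive on $Z\setminus\{1\}$. It acts faithfully on $U/Z\cong\F_{q^2}$ as a group of scalars containing $\F_q^\times$. If $x$ stabilizes a $Z$-orbit on $\Lambda$, then Lemma \ref{lem:walk} gives a product with two fixed points. So we may assume that $x$ acts as a derangement $a\mapsto\lambda a^\sigma+a_0$ on the set of $Z$-orbits, identified with $\F_{q^2}$. If $\sigma=1$, then $\lambda=1$ and $x\in U\setminus Z$. In this case $x^U=xZ$, and the image of $x^B$ in $U/Z$ is closed under $\F_q^\times$, so $1\in(x^B)^n$.

In all the remaining cases, $x$ involves a field automorphism $\sigma$ of order $k\ge2$. Let $1+\psi$ be the permutation character of $B\la x\ra$ on $\Lambda$. Put $c=|\CB_B(x)|$, and let $\mu$ be the maximum of $[\theta_H,1_H]/\theta(1)$ over $1_B\ne\theta\in\Irr(B)$. We claim that $\mu(c-1)<1$. Given this, Lemma \ref{lem:mean}(c) shows that $1+\psi$ has nonzero mean over $(x^B)^n$, so some product fixes $\alpha$ and a point of $\Lambda$.

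Each element of $B\setminus U$ fixes a unique point of $\Lambda$, or a unique $Z$-orbit in the unitary case. Such an element cannot commute with $x$, so $c=|\CB_U(x)|$. For $\PSL_2(q)$ and $\Sz(q)$, the group $B$ is Frobenius and $\mu=1/|H|$. For $\PSL_2(q)$ we have $c\le q^{1/2}$ and $|H|\ge(q-1)/2$. For $\Sz(q)$ we have $k\ge3$, $c\le q^{2/k}$ and $|H|=q-1$. The claim follows in both cases.

Let $L=\PSU_3(q)$. We first show that $\mu\le e/(q(q-1))$. As $B/Z$ is Frobenius, we need only consider $\theta$ nontrivial on $Z$. Then $\theta$ is induced from a character $\eta$ of $UH_0$ of degree $q$, where $H_0=\CB_H(Z)$ has order $(q+1)/e$. For $1\ne h\in H_0$ we have $|\eta(h)|^2=|\CB_{U/Z}(h)|=1$. Hence
\[
[\theta_H,1_H]=[\eta_{H_0},1_{H_0}]\le1+\frac{q-1}{|H_0|}<e+1,
\]
while $\theta(1)=q(q-1)$. This gives the bound on $\mu$.

Now $c\le|\CB_{U/Z}(x)||\CB_Z(x)|$. If $k\ge3$, this is at most $q^{3/k}$ for odd $k$ and $q^{4/k}$ for even $k$, so $c\le q$. If $k=2$, then $a\mapsto\lambda\bar a$ has a nonzero fixed vector, where $\bar a=a^q$. After conjugating by a diagonal automorphism we may assume that $\lambda=1$. For odd $q$, the element $x$ then inverts $Z$, and again $c\le q$. For even $q$, write
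\[
U=\{(a,b):b+\bar b=a\bar a\},\qquad(a,b)(a',b')=(a+a',b+b'+a\bar a').
\]
Then $x=\sigma\cdot(a_0,b_0)$, and $(a,b)$ commutes with $x$ only if $a=\bar a$ and $a^2=a(a_0+\bar a_0)$. So $c\le2q$. In all cases $e(c-1)<q(q-1)$, as claimed.
\end{proof}

\section{Powers of conjugacy classes}\label{sec3}

Until the end of the proof of Theorem \ref{th:simple}, we assume that $(S,x)$ is a counterexample to that theorem. Put $A=\Aut(S)$ and $K=x^S$. Thus $K^n$ is contained in the rational class $\R$ of $x^n$ in $A$. Let $c=|\CB_S(x)|$, and let $d$ be the least degree of a nonprincipal irreducible character of $S$. Every rational-valued character $\psi$ of $A$ is constant on $\R$, so
\begin{equation}\label{eq:key}
\E(\psi)=\psi(x^n)\in\mathbb{Z}.
\end{equation}

When $S$ is of Lie type, we write $S=\OB^{p'}(\mathbf{G}^F)$ as in Section \ref{sec2}, and $q=p^f$ denotes the usual field parameter. We regard $\PSp_4(2)'$, $\mathrm{G}_2(2)'$, $\Ree(3)'$ and $\PSL_3(2)$ as $\PSL_2(9)$, $\PSU_3(3)$, $\PSL_2(8)$ and $\PSL_2(7)$, and we treat the Tits group with the sporadic groups.

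\begin{lem}\label{lem:int}
The following hold.
\begin{enumerate}
\item[(a)] If $|A:S|(c-1)<d$, then $\R$ is a union of cosets of $S$.
\item[(b)] If $x$ is a $2$-element, then $c>d$.
\item[(c)] If $x$ is a $2$-element and $S$ is of Lie type with $q=2$, then $n$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\chi\in\Irr(A)$ be nontrivial on $S$, and let $\psi$ be the sum of its distinct Galois conjugates. For $\theta\in\Irr(S)$ we have $[\psi_S,\theta]=[\psi,\theta^A]\le|A:S|$. By Lemma \ref{lem:mean}(c) and \eqref{eq:key}, $\psi$ vanishes on $\R$. The indicator function of $\R$ has the same inner product with all Galois conjugates of $\chi$, so it is orthogonal to $\chi$. Hence it is a class function of $A/S$.

(b) Let $X$ be the set of nonprincipal irreducible characters of $S$ of odd degree. Then $|X|$ is odd, because $|S|-1$ is odd. Let $\mathcal G$ be the group of Galois automorphisms of the $|A|$th cyclotomic field that fix all roots of unity of odd order. It is a $2$-group.

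If $g\in A$ is a $2$-element fixing $\theta\in X$, then $\theta$ has a unique extension $\hat\theta$ to $S\la g\ra$ with trivial determinant \cite[Corollary 6.28]{Isaacs}. For a subset $Y\subseteq X$ invariant under $A$ and $\mathcal G$, put $\psi_Y(g)=\sum\hat\theta(g)$, where the sum runs over the members of $Y$ fixed by $g$. By uniqueness, $\psi_Y$ is integer-valued and constant on each rational class of $2$-elements of $A$. On the $2$-elements of $S\la x\ra$ it agrees with a character of $S\la x\ra$ whose restriction to $S$ is $\sum_{\theta\in Y}\theta$. This character is obtained by inducing the extensions $\hat\theta$ from their inertia groups. In particular $\psi_Y(g)\equiv|Y|\pmod 2$ for these elements. Taking $Y=X$ and using Lemma \ref{lem:mean}(c), we get $1\le|\psi_X(x^n)|\le(c-1)/d$.

(c) We first find $\theta\in X$ fixed by $A$ and $\mathcal G$. If $A/S$ is a $2$-group, such a character exists because $|X|$ is odd. Otherwise $S$ is $\PSU_m(2)$ with $3\mid m$ and $m\ge6$, or ${}^2\mathrm{E}_6(2)$, $\PSO_8^+(2)$ or ${}^3\mathrm{D}_4(2)$. Let $s$ be an element of order $3$ in a long root subgroup $\SL_2(2)$ of the dual of $\mathbf{G}^F$. The class of $s$ is rational and invariant under all automorphisms. Also $s$ is not conjugate to $sz$ for any central $z\ne1$: on the natural module or the $27$-dimensional module, $1$ is the only eigenvalue of $s$ of largest multiplicity. Hence the semisimple character of $\mathbf{G}^F$ labelled by $s$ is rational, is $A$-invariant and restricts irreducibly to $S$ (see \cite[Sections 2.5 and 2.6]{GM}). Its degree is odd and greater than $1$, so its restriction is a suitable $\theta$.

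Suppose that $n$ is odd. Then $x\in\R$, and taking $Y=\{\theta\}$ above gives
\[
\hat\theta(x)=\E(\hat\theta)=\hat\theta(x)^n/\theta(1)^{n-1}.
\]
This is impossible, since $\hat\theta(x)$ is odd and $|\hat\theta(x)|<\theta(1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:simple}}]
We consider the families of simple groups in turn.

\smallskip
(a) Let $S$ be a sporadic group, the Tits group or $\mathrm{G}_2(3)$. We use two facts from the character tables in \cite{ATLAS}.
\begin{itemize}
\item For $1\ne g\in A$ we have $|\CB_S(g)|\ge4$, and $|\chi(g)|\le\chi(1)/2$ for every nonlinear $\chi\in\Irr(S\la g\ra)$.
\item If the rational class of $y$ in $A$ contains more than two $S$-classes, then it has at most $|S|/2$ elements and $|\CB_S(y)|\le d$.
\end{itemize}
The second fact concerns only a few classes with small centralizers, such as the elements of order $19$ in $\mathrm{J}_1$ and those of order $9$ in $\mathrm{J}_3$.

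If $\R$ contains at most two $S$-classes, then $|\R|\le2|S|/c$, as $\CB_S(x)\le\CB_S(x^n)$. But Lemma \ref{lem:mean}(d) gives $|K^n|\ge4|S|/(c+3)>2|S|/c$. Otherwise $c\le d$, and by \eqref{eq:orth} we may take $\rho^2=(c-1)/d^2$ in Lemma \ref{lem:mean}(d). Then $|K^n|>|S|/2\ge|\R|$. Both cases are contradictory.

\smallskip
(b) Let $S=\Alt_m$ with $m\ge7$, and let $1+\chi$ be the natural permutation character. Then $\chi(x^n)=\chi(x)^n/\chi(1)^{n-1}$ by \eqref{eq:key}, and $-1\le\chi(x)\le\chi(x^n)$. These conditions force $\chi(x)=0$. So $x$ has exactly one fixed point $\alpha$, and every element of $K^n$ has exactly one fixed point. Choose points $\beta_0,\beta_1,\dots,\beta_n=\beta_0$ different from $\alpha$, with consecutive points distinct. As $S$ is $3$-transitive, some $x_i\in K$ fixes $\alpha$ and maps $\beta_{i-1}$ to $\beta_i$. Then $x_1\cdots x_n$ has two fixed points, a contradiction.

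\smallskip
(c) Let $S$ be of Lie type, other than $\mathrm{G}_2(3)$, with building $\Delta$. All elements of $K^n$ have the same order and fix the same number of chambers. If an automorphism stabilizes a residue $R$ and fixes a chamber of $\Delta$, then it fixes the projection of that chamber onto $R$.

\smallskip
\textbf{Step 1.} \emph{The element $x$ fixes a chamber.}

Suppose not, and let $R$ be a minimal $x$-invariant residue. Write $R=R_1\times\dots\times R_t$, where $x$ permutes the irreducible components of each $R_i$ transitively. By minimality and Lemma \ref{lem:St}(b), $\St_{R_i}(x)=\pm1$ for all $i$. We may conjugate independently on the different $R_i$. So Lemma \ref{lem:Gow} gives two elements of $K^n$ stabilizing $R$, of which one fixes a chamber of $R$ and the other does not. The second fixes no chamber of $\Delta$, a contradiction.

In particular $x^n$ fixes a chamber, and we obtain the following.
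\begin{equation}\label{eq:star}
\parbox{0.82\textwidth}{If $R$ is an $x$-invariant residue and $P$ is its stabilizer in $S$, then every element of $(x^P)^n$ fixes a chamber of $R$.}
\end{equation}
Let $\alpha$ be a chamber fixed by $x$, let $B$ be its stabilizer in $S$, and put $U=\OB_p(B)$.

\smallskip
\textbf{Step 2.} \emph{No element of $K\cup\R$ fixes two opposite chambers, and}
\begin{equation}\label{eq:big}
|A:S|(c-1)\ge d.
\end{equation}

By Lemma \ref{lem:St}(a) and \eqref{eq:key}, we have $0\le\St(x)\le\St(x^n)=\St(x)^n/\St(1)^{n-1}$. As $\St(x)<\St(1)$, it follows that $\St(x)=\St(x^n)=0$. This proves the first assertion. Every coset of $S$ contains an element fixing two opposite chambers, so \eqref{eq:big} follows from Lemma \ref{lem:int}(a).

\smallskip
\textbf{Step 3.} \emph{If $\Delta$ has rank two, then $x$ preserves types. If $S=\Ree(q)$, then $x\in S$.}

Suppose otherwise. In rank two, the only elements of the Weyl group fixed by a nontrivial symmetry of the diagram are $1$ and the longest element. So in all cases any two distinct chambers fixed by $x$ are opposite. By Step 2, $\alpha$ is the only fixed chamber. The possibilities for $S$ are listed below, with the values of $d$ from \cite{Lubeck,TZ}.
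\[
\begin{array}{c|cccc}
S&\PSL_3(q),\ q\ge3&\PSp_4(2^f),\ f\ge2&\mathrm{G}_2(3^f),\ f\ge2&\Ree(3^f),\ f\ge3\\\hline
d&q^2+q&q(q-1)^2/2&q^4+q^2+1&q^2-q+1\\
|A:S|&2f\gcd(3,q-1)&2f&2f&f
\end{array}
\]

In the last three cases we bound $c$ by Shintani descent. Here $S=\mathbf{G}^F$ and $A=S\la\tau\ra$, where $\tau$ is the special isogeny and $F=\tau^m$, with $m=f$ for the Ree groups and $m=2f$ otherwise. Some generator $x'$ of $\la x\ra$ lies in $S\tau^j$, where $j$ is an odd proper divisor of $m$. View $x'$ as an endomorphism of $\mathbf{G}$, and put $q_0=p^j$. By the Lang--Steinberg theorem, $S_0=\mathbf{G}^{x'}$ is isomorphic to $\Sz(q_0)$ or $\Ree(q_0)$. We have $(x')^{m/j}=uF$ with $u\in S\cap S_0$. Hence $\CB_S(x)=\CB_{S_0}(u)$, and the chambers of $\Delta$ fixed by $x$ correspond to the chambers of $S_0$ fixed by $u$.

Thus $u$ fixes exactly one chamber. It follows that $c\le q_0^3$ if $p=3$, and that $u$ is a $2$-element and $c\le q_0^2$ if $p=2$ (see \cite{Suzuki,Ward}). In the Ree case $q_0^3\le q$. These bounds contradict \eqref{eq:big} unless $S=\PSp_4(8)$ and $q_0=8$. In that case $x$ is a $2$-element and $c\le64<d$, contrary to Lemma \ref{lem:int}(b).

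Now let $S=\PSL_3(q)$ and $Z=\ZB(U)$. The group $B$ is transitive on $Z\setminus\{1\}$. By Lemma \ref{lem:walk} and Step 2, $x$ stabilizes no $Z$-orbit of chambers opposite $\alpha$. These orbits form an affine plane with translation group $U/Z=\F_q^2$. The element $x$ acts semilinearly on $U/Z$, with a field automorphism of order $k$ say, and it interchanges the two coordinate axes.

Any $t\in\mathrm{PGL}_3(q)$ commuting with $x$ fixes $\alpha$. If $t\notin U$, then $t$ acts on $U/Z$ as a nontrivial diagonal matrix whose fixed space is $x$-invariant, and hence zero. Then $t$ fixes a unique point of the affine plane, and $x$ fixes this point, a contradiction. Therefore $c=|\CB_U(x)|\le|\CB_{U/Z}(x)||\CB_Z(x)|\le q^{3/k}$.

Suppose that $k\le2$. Then $x^2\in\mathrm{PGL}_3(q)$, so $x^2\in U$, and $c\le q^2<d$. By Lemma \ref{lem:int}(b), $p$ is odd. If $k=1$, then $x$ has eigenvalues $1$ and $-1$ on $U/Z$, so it inverts $Z$ and $c\le q$. If $k=2$, then $x^2\notin Z$, since an involution of the affine plane would have a fixed point. So $\CB_U(x^2)/Z$ is a line, and $c\le q^{1/2}q^{1/2}=q$.

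Hence $c\le q$ for all $k$. Since $|A:S|\le q+1$ for $q\ne4,16$, the inequality \eqref{eq:big} forces $q\in\{4,16\}$. As $k\ge3$ for even $q$, we get $q=16$, $k=4$ and $c\le8$. This also contradicts \eqref{eq:big}.

\smallskip
\textbf{Step 4.} \emph{The element $x$ preserves types.}

Suppose not. By Step 3, $S$ is untwisted of rank at least three, and $x$ has an orbit of length $\ell\in\{2,3\}$ on the end nodes of the Dynkin diagram. Let $R$ be the residue of this type containing $\alpha$, with stabilizer $P$. Then $R$ is a product of $\ell$ projective lines, and $\OB^{p'}(P)$ induces $T^\ell$ on it, where $T=\PSL_2(q)$. An automorphism fixes a chamber of $R$ if and only if all its cycle products have fixed points. In particular the cycle product $a$ of $x$ has a fixed point.

Every coset of $T$ in $\mathrm{P\Gamma L}_2(q)$ contains a derangement, since its elements have one fixed point on average and some have at least two. By \eqref{eq:star} and Lemma \ref{lem:moved}, $\ell\nmid n$ and $a^n[s,t]$ has a fixed point for all $s,t\in T$. If $q\ge4$, every element of $T$ is a commutator \cite{LOST}, a contradiction.

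Let $q=3$. The commutators in $T=\Alt_4$ form the four-group, so $a$ must be a $3$-cycle. Then $\alpha$ is the only chamber of $R$ fixed by $x$. The permutation character of $P$ on $R$ is a sum of $2^\ell$ distinct irreducible characters, of which only $1$ and $\St_R$ are $x$-invariant. As $\St_R(x)=0$, the mean number of chambers of $R$ fixed by an element of $(x^P)^n$ is $1$. The product of the torus elements $h_\gamma(-1)$, over the simple roots $\gamma$ adjacent to our $\ell$ end nodes, inverts $U/\OB_3(P)\cong\F_3^\ell$. By Lemma \ref{lem:walk}, some element of $(x^P)^n$ fixes two chambers of $R$. Hence another element fixes none, contrary to \eqref{eq:star}.

Let $q=2$. Now $T=\Sym_3$, so $a$ must be a transposition and $n$ must be odd. By Lemma \ref{lem:int}(c), $x$ is not a $2$-element. Hence $S=\PSO_8^+(2)$ and $\ell=3$. The order of $x$ is $3$ times a power of $2$, and $\gcd(n,6)=1$, so $x\in\R$. By \cite{ATLAS}, every $x$-invariant $\theta\in\Irr(S)$ is rational and $A$-invariant. Exactly one of its three extensions $\chi$ to $S\la x\ra$ is real, and so this extension is rational and $A$-invariant. Therefore $\chi(x)=\chi(x)^n/\chi(1)^{n-1}$, which gives $\chi(x)=0$ for $\theta\ne1_S$. By \eqref{eq:orth}, $c=1$. But $x^3$ is a nontrivial element of $\CB_S(x)$, a contradiction.

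\smallskip
\textbf{Step 5.} \emph{We may choose $\alpha$ so that it is the only fixed chamber of $x$ in some panel $\Omega$. The group $L$ induced on $\Omega$ by $\OB^{p'}(P)$, where $P$ is the stabilizer of $\Omega$, is $\PSL_2(3)$, $\PSL_2(2)$ or $\PSU_3(2)$.}

Start with any fixed chamber $\beta$, and let $\alpha$ be a fixed chamber at maximal distance from $\beta$. By Step 2, $\alpha$ is not opposite $\beta$. So there is a panel $\Omega$ containing $\alpha$ whose other chambers are all further from $\beta$. None of these is fixed by $x$. By \eqref{eq:star}, Lemma \ref{lem:rank1} and Step 3, $L$ is not simple. The groups $\Sz(2)$ and $\Ree(3)$ do not arise under our conventions, so $L$ is as stated.

\smallskip
\textbf{Step 6.} \emph{$L$ is not $\PSL_2(3)$.}

Suppose that it is, so that $q=3$ and $\Delta$ has rank at least two. If $C$ is the class of transpositions or of $3$-cycles in $\Sym_4$, then $C^n$ contains a derangement. By \eqref{eq:star}, $x$ therefore acts trivially on every panel through $\alpha$ whose stabilizer induces $\Sym_4$.

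The stabilizer of a panel with four chambers and simple root $\delta$ induces $\Sym_4$ provided that some Cartan integer $\la\delta,\gamma^\vee\ra$ is odd, since then a torus element inverts the root subgroup. So $S=\PSp_{2m}(3)$ with $m\ge2$, and $\Omega$ corresponds to the long simple root. Moreover $x$ acts trivially on the other panels through $\alpha$, and as a $3$-cycle on $\Omega$. It follows that $x\in U$, and so $K^n$ consists of $3$-elements.

On the other hand, $\OB^{3'}(P)/\OB_3(P)\cong\SL_2(3)$, and the image of $x$ in this group has order $3$. The square of its class is a whole coset of $\mathrm{Q}_8$, and hence so is the $n$th power. Every such coset contains elements of even order, a contradiction.

\smallskip
\textbf{Step 7.} \emph{The final contradiction.}

We now have $q=2$. Assume first that $n$ is even. If $L=\Sym_3$, then $x$ induces a transposition, and some product of $n$ transpositions is a $3$-cycle, contrary to \eqref{eq:star}. So $L=\PSU_3(2)$ and $S=\PSU_m(2)$ with $m\ge5$ odd.

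Identify $\Omega$ with $\F_3^2$ and $\alpha$ with $0$. Then $P$ induces $3^2{:}\SL_2(3)$, and $x$ induces a matrix $a\in\GL_2(3)$ that does not have the eigenvalue $1$. The mean number of fixed points on $\Omega$ is $1$. So \eqref{eq:star} is contradicted once we find a product of two $\SL_2(3)$-conjugates of $a$ with eigenvalue $1$, for we can raise it to the power $n/2$. If $a$ has order $2$ or $4$, it is conjugate to its inverse. If $a$ has order $6$, we take $a^2$. Otherwise $a$ has order $8$, determinant $-1$ and trace $t=\pm1$, and we take
\[
\begin{pmatrix}0&1\\1&t\end{pmatrix}\begin{pmatrix}t&1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\2t&1\end{pmatrix}.
\]

Assume finally that $n$ is odd, so that $n\ge3$. By Lemma \ref{lem:int}(c), $x$ is not a $2$-element. The elements of $\NB_A(B)$ acting trivially on all panels through $\alpha$ form a $2$-group. So on some panel $\Omega'$ through $\alpha$, the permutation induced by $x$ is not a $2$-element. The group $L'$ attached to $\Omega'$ is $\PSL_2(4)$, $\PSL_2(8)$ or $\PSU_3(2)$. If $x$ has exactly two fixed points on $\Omega'$, then $\St_{\Omega'}(x)=1$ and Lemma \ref{lem:Gow} contradicts \eqref{eq:star}.

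This leaves the case in which $|\Omega'|=9$ and $x$ induces an element of order $3$ or $6$ in $\PSL_2(8){:}3$ or $3^2{:}\SL_2(3)$. Then $L'$ has exactly three $x$-invariant irreducible characters. They are the principal character, the Steinberg character and a character $\theta$ of degree $7$ or $2$, respectively. Their extensions satisfy $|\St_{\Omega'}(x)|\le2$ and $|\hat\theta(x)|=1$. Let $y$ be a derangement in $x^nL'$, which exists as in Step 4. The sum in Lemma \ref{lem:mean}(b) has absolute value at least
\[
1-\theta(1)^{2-n}-\frac{2^n}{8^{n-1}}\ge1-\frac12-\frac18>0.
\]
So $y\in(x^{L'})^n$, contrary to \eqref{eq:star}. This completes the proof.
\end{proof}

We can now deduce the main theorem.

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
The hypothesis passes to quotients of $G$. After factoring out the solvable radical of $N$, we may assume that this radical is trivial, and we must show that $[N,x]=1$. The socle $W$ of $N$ is a direct product of nonabelian simple groups, it is normal in $G$, and $\CB_N(W)=1$. If $x$ centralizes $W$, then $[N,x]\le\CB_N(W)=1$. So suppose that $x$ acts nontrivially on the product $V=S_1\times\dots\times S_\ell$ of the simple factors in some $\la x\ra$-orbit.

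Let $g\in G$. To each orbit of $\la g\ra$ on the simple factors of $W$ we attach a \emph{type}, namely the isomorphism class of the pair $(S,\la b\ra)$, where $S$ is a factor in the orbit and $b$ is the cycle product of $g$ at $S$. The multiset of types depends only on the rational class of $g$.

Each element of $(x^V)^n$ acts like $x^n$ on the factors outside $V$. Hence it has the same multiset of types on $V$ as $x^n$. The orbits of $x^n$ on $\{S_1,\dots,S_\ell\}$ are permuted transitively by $x$, so they all have the same type. It follows that the cycle products at $S_1$ of all elements of $(x^V)^n$ lie in one rational class of $\Aut(S_1)$.

If $\ell=1$, this contradicts Theorem \ref{th:simple}. Let $\ell\ge2$. Every element of $S_1$ is a commutator \cite{LOST}, so Lemma \ref{lem:moved} shows that some coset $bS_1$ lies in a rational class of $\Aut(S_1)$. We may take $b\ne1$. For $m=|\Aut(S_1)|+1$ we have $(b^{S_1})^m\subseteq bS_1$, which again contradicts Theorem \ref{th:simple}. Thus $[N,x]=1$.

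For the last assertion, take $N=G$ and $x\in K$, and note that $\la K\ra=\la x\ra[G,x]$.
\end{proof}

\section{Products of classes and cosets}\label{sec4}

It remains to derive the two applications.

\begin{proof}[\textbf{Proof of Theorem \ref{th:conj}}]
An element and its inverse generate the same subgroup. So $K^n=D\cup D^{-1}$ is contained in a rational class, and Theorem \ref{th:main} shows that $\la K\ra$ is solvable.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:coset}}]
Suppose that $xN$ lies in a rational class of $G$, and let $N_0$ be the solvable radical of $N$. Put $m=|G|+1$. For each $y\in xN$ we have $(y^N)^m\subseteq y^mN=xN$. By Theorem \ref{th:main}, the normal subgroup $[N,y]$ of $N$ is solvable, so $y$ centralizes $N/N_0$. As this holds for every $y\in xN$, the group $N/N_0$ is abelian. Hence $N$ is solvable.
\end{proof}

\end{document}
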